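\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sr}{\mathcal{SR}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\ui}{\imath}
\newcommand{\OO}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Speared domains, analytic discs and the extension of\\ slice regular functions of several quaternionic variables}
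\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghiloni and Stoppato proved that a slice regular function of one quaternionic variable on a hinged domain extends to the symmetric completion of the domain. They asked whether their theory has a counterpart in several variables. We determine, for every $n\geq1$, all open subsets of $\hh^n$ on which the Global Extension Theorem holds. Slice regularity is defined one variable at a time, with no continuity assumption. Speared open subsets of $\hh^n$ are introduced and shown to be exactly those on which the Semi-global Extension Theorem holds. The Global Extension Theorem and the Global Representation Formula hold exactly on the speared sets that are \emph{disc-hinged}, a condition expressed by homotopies of analytic discs with fixed centre. Hinged domains of $\hh$ are disc-hinged. For $n\geq2$, the direct analogue of being hinged is sufficient but not necessary.
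\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this work is the extension of slice regular functions to the symmetric completion of their domain, in any number of quaternionic variables.

In one variable, slice regular functions were introduced in~\cite{GeSt} and the extension problem goes back to~\cite{CGSS}. Extension can fail on slice domains~\cite{DR,DRS}, but it holds on simple slice domains~\cite{GeSto}. Ghiloni and Stoppato~\cite{GS} enlarged the picture considerably. They proved a Semi-global Extension Theorem on \emph{speared} domains~\cite[Theorem 4.11]{GS} and a Global Extension Theorem on \emph{hinged} domains~\cite[Theorem 5.12]{GS}. Both conditions are presented as sufficient ones, in one variable. In~\cite[\S6.1]{GS} they ask whether the several-variable theory of Ghiloni and Perotti~\cite{GP}, which lives on symmetric sets, can be developed on a comparably large class of domains.

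We prove both theorems in every dimension, under hypotheses that are also necessary. Below, $\widetilde\OO$ is the symmetric completion of $\OO$ and $\sr(\widetilde\OO)$ is the class of~\cite{GP}. Slice regularity on an arbitrary open set is introduced in Definition~\ref{def:regular}. It is the notion of~\cite{GeSt} when $n=1$, and that of~\cite{GP} on symmetric domains with real points.

\begin{mainthm}
Let $n\geq1$ and let $\OO$ be an open subset of $\hh^n$.
\begin{enumerate}
\item All slice regular functions on $\OO$ are continuous if, and only if, $\OO$ is speared. In this case they are real analytic and the Semi-global Extension Theorem holds.
\item All slice regular functions on $\OO$ extend to elements of $\sr(\widetilde\OO)$ if, and only if, $\OO$ is speared and disc-hinged.
\end{enumerate}
\end{mainthm}

Both conditions are geometric. The set $\OO$ is \emph{speared} if from each of its points one can reach each wall $\{x_h\in\rr\}$ by moving inside $\OO$ along slices $\cc_{J_1}\times\dots\times\cc_{J_n}$. To state the second condition, write the points of $\OO$ as $(\alpha_h+\beta_hJ_h)_h$, that is, as pairs $(z,J)$ with $z=\alpha+\ui\beta\in\cc^n$ and $J\in\s^n$. Then $\OO$ is \emph{disc-hinged} if any two such pairs $(z,J),(z,K)$ can be joined by a continuous family of loops in $\OO$ whose $\cc^n$-components bound analytic discs centred at $z$. This single homotopy takes the place of the chains of simple and nested double steps in~\cite{GS}. For $n=1$, hinged domains are disc-hinged, so the Main Theorem contains~\cite[Theorem 5.12]{GS}. For $n\geq2$ the discs cannot be dispensed with: the direct analogue of being hinged is not necessary for extension (Example~\ref{ex:fingers}).

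Let us indicate the related work and the ideas we borrow. Perotti~\cite{Pe} developed a local theory on arbitrary open subsets of $\hh^n$, based on differential operators. His global extension theorem puts a hypothesis on the function, whereas ours concern the domain. The several-variable theories of~\cite{DRScones,DLY} deal with other classes of functions. In one variable, the slice topology appears in~\cite{DRS}, and Riemann domains are attached to nonsymmetric sets in~\cite{DR,DJRS}; see also~\cite{DRZY} for slice Fueter-regular functions. Our Section~\ref{sec:double} adapts the double-index families of~\cite{GS}.

The necessity of the disc condition is the hardest part. It rests on Theorem~\ref{thm:discs}, a variant of J\"oricke's description of envelopes of holomorphy by analytic discs~\cite{Jo}. We need a version with the parameters $J$, and with a more restrictive way of identifying discs than hers. We use the centre-homotopy of L\'arusson and Poletsky~\cite{LP}, who left open whether the corresponding quotient is Hausdorff. We show that it is Hausdorff once the substitutions $\zeta\mapsto\zeta^N$ are allowed, and these do not affect constant discs. The approximation in Lemma~\ref{lem:RH} is Poletsky's~\cite{Po,LP}, and the comb in Lemma~\ref{lem:comb} is inspired by J\"oricke's dendrites. The one deep result we quote is Oka's solution of the Levi problem.

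Section~\ref{sec:prelim} sets up stem families and defines slice regularity on arbitrary open sets.

Section~\ref{sec:double} attaches a double-index family to each function and reads regularity from it.

Section~\ref{sec:speared} treats speared sets and proves the first part of the Main Theorem (Theorems~\ref{thm:local} and~\ref{thm:semiglobal}).

Section~\ref{sec:discs} constructs a Stein manifold out of analytic discs and proves the second part (Theorem~\ref{thm:global}).

Section~\ref{sec:study} compares disc-hinged sets with hinged domains and gives examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Slices, walls and boxes}

Let $\s=\{I\in\hh: I^2=-1\}$ and $\cc_I=\rr+\rr I$. Let $\hh_\cc=\hh+\ui\hh$, where $\ui$ is central and $\ui^2=-1$, with the conjugation $\overline{a+\ui b}=a-\ui b$. We write $\cc$ for $\rr+\ui\rr$, so that $\hh_\cc\simeq\cc^4$. For $z\in\cc^n$ we set $z_h=\alpha_h+\ui\beta_h$ and $|z|=\max_h|z_h|$. The distance on $\cc^n\times\s^n$ is the maximum of the Euclidean distances in the $2n$ factors. The map
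\[\phi:\cc^n\times\s^n\to\hh^n,\qquad \phi(z,J)=(\alpha_1+\beta_1J_1,\dots,\alpha_n+\beta_nJ_n)\]
is continuous, proper and onto, hence a quotient map. The sets $\cc_J=\cc_{J_1}\times\dots\times\cc_{J_n}$ are the \emph{slices} of $\hh^n$, and $\{x_h\in\rr\}$ is its \emph{$h$th wall}.

The group $\Gamma=\{\pm1\}^n$ acts by $\eps(z,J)=(z^\eps,\eps J)$, where $z^\eps_h=\alpha_h+\ui\eps_h\beta_h$ and $(\eps J)_h=\eps_hJ_h$. We write $(z,J)^*=(\bar z,-J)$. Two points have the same image under $\phi$ exactly when they differ by an element of $\Gamma$ and by changes of those $J_h$ for which $z_h$ is real. For $A=\{a_1<\dots<a_k\}\subseteq\{1,\dots,n\}$, we set $J_A=J_{a_1}\cdots J_{a_k}$ and $\eps_A=\eps_{a_1}\cdots\eps_{a_k}$, empty products being $1$.

Throughout, $\OO$ is a nonempty open subset of $\hh^n$, $\pi(z,J)=z$, and
\[W=\phi^{-1}(\OO),\qquad D=\pi(W),\qquad \widetilde\OO=\phi(D\times\s^n).\]
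The open set $\widetilde\OO$ is the \emph{symmetric completion} of $\OO$. We call $\OO$ \emph{symmetric} if $\OO=\widetilde\OO$.

A \emph{box} is a set $\Delta\times U$, where $\Delta=\prod\Delta_h$ is a product of open discs, $U=\prod U_h\subseteq\s^n$, and for each $h$ one of the following holds:
\begin{itemize}
\item $\Delta_h\cap\rr=\emptyset$ and $U_h$ is an open spherical cap;
\item $\Delta_h$ is centred on $\rr$ and $U_h=\s$.
\end{itemize}
The image of a box is a product of open subsets of $\hh$. Every point of $W$ lies in a box contained in $W$.

\subsection{Stem families}

Let $\hol(W)$ be the space of functions $g:W\to\cc$ that are, near each point, holomorphic functions of $z$ alone. Define $\hol(W,\hh_\cc)$ likewise. Such functions are constant on the connected components of the fibres of $\pi|_W$.

\begin{definition}
A \emph{stem family} on $W$ is a family $F=(F_A)_{A\subseteq\{1,\dots,n\}}$ of functions $W\to\hh$ such that:
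\begin{itemize}
\item[(S1)] near each point, $F_A$ is a $\mathscr C^1$ function of $z$ alone;
\item[(S2)] $F_A+\ui F_{A\cup\{h\}}$ is holomorphic in $z_h$ whenever $h\notin A$;
\item[(S3)] $F_A(\eps p)=\eps_AF_A(p)$ for all $\eps\in\Gamma$ and $p\in W$.
\end{itemize}
It \emph{induces} the function $\I(F):\OO\to\hh$ given by $\I(F)(\phi(z,J))=\sum_AJ_AF_A(z,J)$.
\end{definition}

The function $\I(F)$ is well defined. Indeed, the sum is $\Gamma$-invariant. If $z_h$ is real, then $F$ does not depend on $J_h\in\s$, so (S3) gives $F_A(z,J)=0$ for $A\ni h$.

If $\OO$ is symmetric, then $W=D\times\s^n$ and $F$ depends on $z$ only. In this case stem families are exactly the holomorphic stem functions of~\cite{GP}, and the functions they induce form the class $\sr(\OO)$.

\begin{lemma}\label{lem:complex}
The formula $G=\sum_A\ui^{|A|}F_A$ gives a bijection from the stem families onto the set of $G\in\hol(W,\hh_\cc)$ with $G(p^*)=\overline{G(p)}$. Every induced function is real analytic.
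\end{lemma}

\begin{proof}
Let $F$ be a stem family. Then $G=\sum_{A\not\ni h}\ui^{|A|}(F_A+\ui F_{A\cup\{h\}})$ is holomorphic in each $z_h$. By (S3), $G(\eps p)=\sum_A\eps_A\ui^{|A|}F_A(p)$. Hence $G(p^*)=\overline{G(p)}$ and
\begin{equation}\label{eq:inverse}
F_A(p)=2^{-n}(-\ui)^{|A|}\sum_{\eps\in\Gamma}\eps_AG(\eps p).
\end{equation}
Conversely, given $G$, define $F$ by~\eqref{eq:inverse}. Replacing $\eps$ by $-\eps$ shows that $\overline{F_A}=F_A$. Properties (S1), (S3) and $\sum_A\ui^{|A|}F_A=G$ are immediate. Only the terms with $\eps_h=1$ survive in $F_A+\ui F_{A\cup\{h\}}$, which gives (S2).

On a box, $F_A$ is a real analytic function of $z$ by~\eqref{eq:inverse}. If $\Delta_h$ is centred on $\rr$, then $F_A$ is odd in $\beta_h$ for $h\in A$ and even for $h\notin A$. So $F_A/\prod_{h\in A}\beta_h$ depends analytically on $\beta_h^2=|\im x_h|^2$. Since $\beta_hJ_h=\im x_h$, the function $\I(F)$ is real analytic.
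\end{proof}

\subsection{Slice regular functions}

A function $f$ on an open subset of $\hh$ is slice regular in the sense of~\cite{GeSt} if, for each $I\in\s$, the map $(\alpha,\beta)\mapsto f(\alpha+\beta I)$ is $\mathscr C^1$ and is annihilated by $\partial_\alpha+I\partial_\beta$. On symmetric sets in $\hh^n$, regularity can be tested one variable at a time through spherical values and derivatives~\cite[Theorem 3.23]{GP}. The next definition localizes this test.

\begin{definition}\label{def:regular}
We define \emph{regularity on a box} by induction on $n$. For $n=0$ there is no condition. For $n\geq1$, write $\phi(\Delta\times U)=V_1\times V'$ with $V_1\subseteq\hh$. A function $f:V_1\times V'\to\hh$ is regular on $\Delta\times U$ if:
\begin{itemize}
\item[(R1)] for each $x'\in V'$, the function $f(\cdot,x')$ is slice regular on $V_1$ in the sense of~\cite{GeSt};
\item[(R2)] for each $z_1\in\Delta_1$ and all distinct $J_1,K_1\in U_1$, the functions $b_0,b_1:V'\to\hh$ determined by
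\[f(\alpha_1+\beta_1J_1,\cdot)=b_0+J_1b_1,\qquad f(\alpha_1+\beta_1K_1,\cdot)=b_0+K_1b_1\]
are regular on the box formed by the last $n-1$ factors of $\Delta$ and $U$.
\end{itemize}
A function $f:\OO\to\hh$ is \emph{slice regular} if every point of $W$ lies in a box, contained in $W$, on which $f$ is regular.
\end{definition}

For $n=1$ this is the definition of~\cite{GeSt}. No continuity of $f$ is required.

\section{The double-index family}\label{sec:double}

A \emph{frame} is a pair $(J,K)\in\s^n\times\s^n$ with $J_h\neq K_h$ for all $h$. Its \emph{$h$th edge} is $(J_h,K_h)$. Its \emph{vertices} are the $2^n$ points $L\in\s^n$ with $L_h\in\{J_h,K_h\}$ for all $h$. A frame is \emph{in} $U=\prod U_h$ if $J,K\in U$.

\begin{lemma}\label{lem:frame}
For each frame, the map $(a_A)_A\mapsto(\sum_AL_Aa_A)_L$, where $L$ runs over the vertices, is a linear bijection of $\hh^{2^n}$, hence also of $\hh_\cc^{2^n}$.
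\end{lemma}

\begin{proof}
For $n=1$ this holds because $J_1-K_1$ is invertible. In general, write the sum as $\sum_{A\not\ni1}L_Aa_A+L_1\sum_{A\not\ni1}L_Aa_{A\cup\{1\}}$. The case $n=1$ recovers the two inner sums, and induction applies to each of them.
\end{proof}

Let $f:\OO\to\hh$ be any function. Whenever $(z,L)\in W$ for all vertices $L$ of a frame $(J,K)$, we define $F^{J,K}_A(z)\in\hh$ by
\begin{equation}\label{eq:double}
f(\phi(z,L))=\sum_AL_AF_A^{J,K}(z)\qquad\text{for all vertices }L.
\end{equation}
We call $\{F^{J,K}\}$ the \emph{double-index family} of $f$, as in~\cite[Definition 3.4]{GS}. By uniqueness,
\begin{equation}\label{eq:parity}
F_A^{\eps J,\eps K}(z^\eps)=\eps_AF_A^{J,K}(z).
\end{equation}

\begin{proposition}\label{prop:double}
A function $f$ is regular on a box $\Delta\times U$ if, and only if, for every frame $(J,K)$ in $U$ and all $h\notin A$, the function $F^{J,K}_A+\ui F^{J,K}_{A\cup\{h\}}$ is holomorphic in $z_h\in\Delta_h$ when the other variables are fixed. In this case every $F_A^{J,K}$ is real analytic on $\Delta$.
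\end{proposition}

\begin{proof}
We argue by induction on $n$ and omit the superscripts. Let $b_0,b_1$ be as in (R2) for the first edge of the frame. At $x'=\phi(z',L')$, where $L'$ is a vertex of the frame formed by the other edges, we have
\begin{equation}\label{eq:b}
b_0=\sum_{A\not\ni1}L'_AF_A(z_1,z'),\qquad b_1=\sum_{A\not\ni1}L'_AF_{A\cup\{1\}}(z_1,z').
\end{equation}
For fixed $z_1$, this displays the double-index families of $b_0$ and $b_1$. By induction, (R2) is equivalent to the stated conditions for $h\geq2$.

Now fix $x'$ and let $z_1=\alpha+\ui\beta$ vary. The two functions $b_0+Ib_1$, for $I\in\{J_1,K_1\}$, are $\mathscr C^1$ exactly when $b_0,b_1$ are. Moreover,
\[(\partial_\alpha+I\partial_\beta)(b_0+Ib_1)=(\partial_\alpha b_0-\partial_\beta b_1)+I(\partial_\alpha b_1+\partial_\beta b_0).\]
This vanishes for both values of $I$ exactly when $b_0+\ui b_1$ is holomorphic. By~\eqref{eq:b} and Lemma~\ref{lem:frame}, (R1) is therefore equivalent to the stated conditions for $h=1$.

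Finally, under these conditions $\sum_A\eps_A\ui^{|A|}F_A$ is holomorphic in $z_h$ if $\eps_h=1$ and antiholomorphic if $\eps_h=-1$. By Hartogs' theorem on separate holomorphy it is real analytic. Each $F_A$ is a linear combination of these $2^n$ functions.
\end{proof}

\begin{corollary}\label{cor:examples}
Every function $\I(F)$ is slice regular and determines $F$. Every function that is locally constant on each set $\OO\cap\cc_J$ is slice regular.
\end{corollary}

\begin{proof}
On a box, $F^{J,K}=F$ in the first case, and $F^{J,K}$ is constant in the second.
\end{proof}

\begin{lemma}\label{lem:wall}
Let $f$ be regular on $\Delta\times U$ and let $\Delta_h$ be centred on $\rr$. For frames in $U$, the function $F^{J,K}|_\Delta$ does not depend on the $h$th edge.
\end{lemma}

\begin{proof}
If $z_h$ is real, then $f(\phi(z,L))$ does not depend on $L_h$. By Lemma~\ref{lem:frame} in $n-1$ variables, \eqref{eq:double} then has a solution that vanishes for $A\ni h$ and depends only on the other edges. By uniqueness it is $F^{J,K}(z)$. So for $h\notin A$, the holomorphic function $z_h\mapsto F^{J,K}_A+\ui F^{J,K}_{A\cup\{h\}}$ is independent of the $h$th edge on $\Delta_h\cap\rr$, hence on $\Delta_h$.
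\end{proof}

\section{Speared sets and semi-global extension}\label{sec:speared}

\subsection{Speared sets}

\begin{definition}
Two points of $\OO$ are in the same \emph{slice component} if they are the ends of a finite sequence in which any two consecutive points lie in one connected component of some $\OO\cap\cc_J$. We call $\OO$ \emph{speared} if every slice component meets each of the $n$ walls.
\end{definition}

For $n=1$ this agrees with~\cite[Definition 4.1]{GS}. Indeed, a nonreal quaternion lies in only one slice, and a path in a slice stays in a half-slice until it first reaches $\rr$.

\begin{theorem}\label{thm:local}
The following are equivalent.
\begin{enumerate}
\item $\OO$ is speared.
\item Every slice regular function on $\OO$ is induced by a stem family.
\item Every slice regular function on $\OO$ is real analytic.
\item Every slice regular function on $\OO$ is continuous.
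\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:complex} gives $2\Rightarrow3$, and $3\Rightarrow4$ is trivial.

$4\Rightarrow1$. Suppose a slice component $C$ misses the $h$th wall. Then the $h$th coordinates of all points of $C$ lie in one plane $\cc_I$, so $C$ has empty interior. Its characteristic function is discontinuous, and it is slice regular by Corollary~\ref{cor:examples}.

$1\Rightarrow2$. Let $f$ be slice regular and fix $h$. Let $Z_h$ be the set of points of $W$ having a neighbourhood $\Delta'\times U'\subseteq W$, a product of discs and caps, with this property: for frames in $U'$, the function $F^{J,K}|_{\Delta'}$ does not depend on the $h$th edge. The set $Z_h$ is open, and it is $\Gamma$-invariant by~\eqref{eq:parity}. By Lemma~\ref{lem:wall} it contains all points of $W$ with $z_h$ real.

Let $f$ be regular on a box $\Delta\times U\subseteq W$ containing a point $(z,L)\in Z_h$. Choose $\Delta'\times U'$ as above, around $(z,L)$ and inside the box. By real analyticity, the identities valid on $\Delta'$ hold on $\Delta$. Hence $\Delta\times\{L\}\subseteq Z_h$. It follows that $Z_h$ is open and closed in $W\cap(\cc^n\times\{L\})$ for every $L$. Moreover, if $z_k$ is real, then $\Delta_k$ is centred on $\rr$, and Lemma~\ref{lem:wall} allows us to replace $U'_k$ by $\s$. Together with $\Gamma$-invariance, this shows that $Z_h$ is a union of fibres of $\phi$.

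Consequently $\phi(Z_h)$ is a union of slice components, and it includes all those that meet the $h$th wall. Since $\OO$ is speared, $Z_h=W$ for every $h$.

Changing one edge at a time, we see that each $p\in W$ has a neighbourhood $\Delta'\times U'$ such that $F^{J,K}|_{\Delta'}$ is the same for all frames in $U'$. Let $F(p)$ be its value at $\pi(p)$. Proposition~\ref{prop:double} gives (S1) and (S2), formula~\eqref{eq:parity} gives (S3), and~\eqref{eq:double} gives $f=\I(F)$.
\end{proof}

\begin{remark}\label{rmk:symmetric}
A symmetric domain $\OO$ that meets every wall is speared. Indeed, the set $D^\geqslant=\{z\in D:\beta_h\geq0\text{ for all }h\}$ is a continuous image of $\OO$, hence connected. The connected sets $\phi(D^\geqslant\times\{J\})\subseteq\OO\cap\cc_J$ cover $\OO$, and each of them meets every wall. By Theorem~\ref{thm:local} and Corollary~\ref{cor:examples}, the slice regular functions on such a domain are exactly the elements of $\sr(\OO)$.
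\end{remark}

\subsection{Semi-global extension}

For $J\in\s^n$, set
\[E^J=\{z:(z,J)\in W,\ \beta_h\geq0\text{ for all }h\},\qquad D^J=\{z^\eps:z\in E^J,\ \eps\in\Gamma\}.\]
Thus $\OO^J=\phi(D^J\times\s^n)$ is the symmetric completion of $\OO_J^\geqslant=\phi(E^J\times\{J\})$.

\begin{theorem}[Semi-global extension]\label{thm:semiglobal}
Let $\OO$ be speared, let $f:\OO\to\hh$ be slice regular and let $J\in\s^n$. Then $\OO^J$ is open, and some $f^J\in\sr(\OO^J)$ coincides with $f$ on an open neighbourhood of $\OO_J^\geqslant$ in $\hh^n$. Conversely, an open set on which this holds for all $f$ and $J$ is speared.
\end{theorem}

\begin{proof}
Write $f=\I(F)$ and set $F^J_A(z^\eps)=\eps_AF_A(z,J)$ for $z\in E^J$. This is unambiguous, because $F_A(z,J)=0$ if $z_h$ is real for some $h\in A$.

Let $z\in E^J$ and let $\Delta\times U\subseteq W$ be a box containing $(z,J)$. Every $w\in\Delta$ can be written as $w_+^\eps$, where $w_+\in\Delta\cap E^J$ and $\eps_h=-1$ only if $\Delta_h$ is centred on $\rr$. Then $\eps J\in U$, so $F^J_A(w)=F_A(w,\eps J)=F_A(w,K)$ for all $K\in U$. Hence $D^J$ is open, $F^J$ is a stem family on $D^J\times\s^n$, and $f^J=\I(F^J)$ equals $f$ on $\phi(\Delta\times U)$.

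For the converse, the stated property makes every $f$ continuous, and Theorem~\ref{thm:local} applies.
\end{proof}

\section{Disc-hinged points and global extension}\label{sec:discs}

\subsection{Disc-hinged points}

Let $\dd$ be the unit disc and $\T=\partial\dd$. Let $\A$ be the disc algebra, whose elements we identify with their restrictions to $\T$.

\begin{definition}
A \emph{disc attached to $W$} is a continuous map $d=(u,J):\T\to W$ with $u\in\A^n$. Its \emph{centre} is $c(d)=u(0)$. Let $\B$ be the space of these discs, with the uniform distance. We regard points of $W$ as constant discs. A \emph{centre-homotopy} is a path in $\B$ along which the centre is constant.

Two points of $W$ are \emph{disc-hinged} if a centre-homotopy joins them. The set $\OO$ is \emph{disc-hinged} if any two points $p,q\in W$ with $\pi(p)=\pi(q)$ are disc-hinged.
\end{definition}

Let $\B_0$ be the union of the path components of $\B$ that contain constant discs. For $d=(u,J)\in\B$, for $v\in\A^n$ (possibly constant) and for $N\geq1$, we set
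\[d+v=(u+v,J),\qquad d^{[N]}(\zeta)=d(\zeta^N),\qquad \rho(d)=\min\{1,\operatorname{dist}(d(\T),(\cc^n\times\s^n)\setminus W)\}.\]
The function $\rho$ is positive and continuous on $\B$, and $d+v\in\B$ if $\sup|v|<\rho(d)$. The map $d\mapsto d^{[N]}$ is continuous, preserves $c$, $\rho$ and $\B_0$, and fixes constant discs.

For $g\in\hol(W)$ and $d\in\B$, let $\widehat g(d)$ be the mean value of $g\circ d$ on $\T$. Clearly $\widehat g(d^{[N]})=\widehat g(d)$, and $\widehat g(p)=g(p)$ for $p\in W$.

\begin{lemma}\label{lem:mean}
Near each point of $\B_0$, $\widehat g$ is a holomorphic function of the centre. In particular, it is constant along centre-homotopies in $\B_0$.
\end{lemma}

\begin{proof}
Let $d=(u,J)\in\B$. On the ball of radius $\rho(d)/2$ about $d(\zeta)$, the function $g$ is a holomorphic function of $z$ alone, bounded uniformly in $\zeta$. So for $d'=(u+v,J')$ within $\rho(d)/4$ of $d$, the Cauchy estimates give the uniformly convergent expansion
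\begin{equation}\label{eq:taylor}
g\circ d'=\sum_{\mu\in\mathbb N^n}\frac1{\mu!}\,\big((\partial_z^\mu g)\circ d\big)\,v^\mu .
\end{equation}
Consider the set of $d\in\B$ such that $g\circ d\in\A$ for all $g\in\hol(W)$. It is closed, it contains the constant discs, and it is open by~\eqref{eq:taylor}. Hence it contains $\B_0$. For $d\in\B_0$, we can therefore evaluate~\eqref{eq:taylor} at $0$. This expresses $\widehat g(d')$ as a convergent power series in $v(0)=c(d')-c(d)$.
\end{proof}

Thus $\hol(W)$ does not separate disc-hinged points. The converse requires constructing discs. The next lemma turns a loop of discs into a single disc.

\begin{lemma}\label{lem:RH}
Let $(t,\zeta)\mapsto L_t(\zeta)$ be a continuous map $[t_0,t_1]\times\T\to\B$ such that, for each $t$, the map $v_t=c\circ L_t$ belongs to $\A^n$. Then there are $N\geq1$ and a path $t\mapsto e_t$ in $\B$ with $c(e_t)=v_t(0)$ and with the following property. If, for some $t$, we have $L_t(\zeta)=d+v(\zeta)$ for all $\zeta$, where $d\in\B$ and $v\in\A^n$, then $e_t$ is centre-homotopic to $d^{[N]}+v$.
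\end{lemma}

\begin{proof}
Write $L_t(\zeta)(\omega)=\big(v_t(\zeta)+r_t(\zeta,\omega),\,J_t(\zeta,\omega)\big)$ for $\zeta,\omega\in\T$. As a function of $\omega$, $r_t$ has Fourier coefficients of positive index only. For large $m$, its Fej\'er mean
\[r'_t(\zeta,\omega)=\sum_{|k|\leq m}\ \sum_{1\leq j\leq m}a_{kj}(t)\,\zeta^k\omega^j\]
satisfies $|r'_t-r_t|<\min_{t,\zeta}\rho(L_t(\zeta))$ everywhere. The coefficients are continuous in $t$. Take $N>m$ and set
\[e_t(\zeta)=\big(v_t(\zeta)+r'_t(\zeta,\zeta^N),\ J_t(\zeta,\zeta^N)\big)\in W.\]
Only positive powers of $\zeta$ occur in $r'_t(\zeta,\zeta^N)$. So $e_t\in\B$ and $c(e_t)=v_t(0)$.

If $L_t=d+v$, then $\zeta\mapsto L_t(\zeta)(\zeta^N)$ is the disc $d^{[N]}+v$. It has the same centre and the same $\s^n$-component as $e_t$. Linear interpolation of the $\cc^n$-components is the required centre-homotopy.
\end{proof}

For $d,d'\in\B$, write $d\simeq d'$ if $d^{[N]}$ and $d'^{[N]}$ are centre-homotopic for some $N\geq1$. They are then centre-homotopic for all multiples of $N$, so $\simeq$ is an equivalence relation. For points of $W$, it is precisely the relation of being disc-hinged.

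\begin{lemma}\label{lem:closed}
Let $d,d'\in\B$ have the same centre, and let $w\in\cc^n$ satisfy $5|w|<\min\{\rho(d),\rho(d')\}$. If $d+w\simeq d'+w$, then $d\simeq d'$.
\end{lemma}

\begin{proof}
After replacing $d,d'$ by $d^{[M]},d'^{[M]}$, we have a centre-homotopy $(H_\tau)_{\tau\in[0,1]}$ from $d+w$ to $d'+w$. Choose $0<\eta\leq1$ with $2\eta|w|<\min_\tau\rho(H_\tau)$. Choose a continuous $\chi:\rr\to[0,1]$ equal to $0$ on $(-\infty,-\eta]$ and to $1$ on $[\eta,\infty)$. For $t\in[-2,2]$, set $w_t(\zeta)=(2t\zeta-\zeta^2)w$. Then $w_t(0)=0$, and on $\T$
\[|w_t(\zeta)|\leq5|w|,\qquad w_t(\zeta)-w=2\zeta(t-\re\zeta)\,w .\]
Define
\[L_t(\zeta)=H_{\chi(t-\re\zeta)}+w_t(\zeta)-w .\]
If $|t-\re\zeta|\leq\eta$, this lies in $\B$ by the choice of $\eta$. Otherwise it equals $d+w_t(\zeta)$ or $d'+w_t(\zeta)$, which also lie in $\B$. Its centre is $c(d)+w_t(\zeta)$. Moreover, $L_{-2}(\zeta)=d+w_{-2}(\zeta)$ and $L_2(\zeta)=d'+w_2(\zeta)$.

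By Lemma~\ref{lem:RH}, the discs $d^{[N]}+w_{-2}$ and $d'^{[N]}+w_2$ are centre-homotopic for some $N$. Shrinking $w_{\pm2}$ linearly to $0$ completes the proof.
\end{proof}

\subsection{The Riemann domain of discs}

Let $Y=\B_0/{\simeq}$, let $[d]$ be the class of $d$, and let $\varpi:Y\to\cc^n$ be the map $\varpi([d])=c(d)$. Each $d\in\B_0$ defines a section of $\varpi$,
\[s_d(c(d)+w)=[d+w],\qquad |w|<\rho(d).\]
A centre-homotopy can be translated by all sufficiently small vectors. So the set where two such sections agree is open. The sections therefore define a topology on $Y$ for which $\varpi$ is a local homeomorphism.

\begin{lemma}\label{lem:Y}
The space $Y$ is Hausdorff, the map $d\mapsto[d]$ is continuous, and $d^{[N]}\simeq d$ for all $d\in\B_0$ and $N\geq1$.
\end{lemma}

\begin{proof}
If $[d]\neq[d']$ lie over the same point, Lemma~\ref{lem:closed} shows that $s_d$ and $s_{d'}$ have disjoint images over a small polydisc. So $Y$ is Hausdorff.

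A disc $d'$ close to $d$ is centre-homotopic to $d+c(d')-c(d)$: interpolate linearly in $\cc^n$ and along short great arcs in each factor $\s$. Thus $[d']=s_d(c(d'))$, which gives continuity.

Finally, let $d_t$ be a path in $\B$ from a constant disc to $d$. Then $[d_t]$ and $[d_t^{[N]}]$ lift the same path of $\cc^n$ from the same point. As $Y$ is Hausdorff, they coincide.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $y:[0,1]\to Y$ be a path with $y(0)=[d]$. There are $M\geq1$ and a path $\Lambda$ in $\B$ with $\Lambda(0)=d^{[M]}$ and $c\circ\Lambda=\varpi\circ y$.
\end{lemma}

\begin{proof}
Let $\gamma=\varpi\circ y$. Subdivide $[0,1]$ into finitely many intervals, on the $j$th of which $y(t)$ is the class of a disc $d_j+\gamma(t)-c(d_j)$. At each subdivision point the two adjacent discs are equivalent, and the disc at $t=0$ is equivalent to $d$. For a suitable common $M$, all these equivalences become centre-homotopies after applying $[M]$.

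Concatenating, we get a path $\Lambda'$ in $\B$ that starts at $d^{[M]}$ and satisfies $c\circ\Lambda'=\gamma\circ\sigma$, where $\sigma:[0,1]\to[0,1]$ is continuous, nondecreasing and onto. For small $\eta>0$, the map $\sigma'(t)=(1-\eta)\sigma(t)+\eta t$ is a homeomorphism of $[0,1]$, and $\Lambda'+\gamma\circ\sigma'-\gamma\circ\sigma$ is a path in $\B$. Reparametrize this path by the inverse of $\sigma'$.
\end{proof}

The next lemma is a continuity principle for $Y$. Lifts of different radial paths to $\B$ need not fit together, except at their common origin. We therefore replace each circle by a comb whose teeth reach back to that origin.

\begin{lemma}\label{lem:comb}
Let $y_0\in Y$ and $z_0=\varpi(y_0)$. Let $t\mapsto v(t,\cdot)$ be a path in $\A^n$, $t\in[0,1]$, with $v(0,\cdot)\equiv z_0$. Assume that for every $\xi\in\T$ the path $t\mapsto v(t,\xi)$ lifts to $Y$ from $y_0$. Then so does the path $t\mapsto v(t,0)$.
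\end{lemma}

\begin{proof}
Let $y_0=[d]$. For each $\xi\in\T$, Lemma~\ref{lem:lift} gives a path $\Lambda^\xi$ in $\B$ that starts at some $d^{[M_\xi]}$ and has centres $v(t,\xi)$. For $\zeta$ in an open arc around $\xi$, the disc $\Lambda^\xi(t)+v(t,\zeta)-v(t,\xi)$ lies in $\B$ for all $t$. Choose a finite subcover by such arcs, a Lebesgue number for it, and a common multiple $M$ of the exponents involved. We obtain $m\geq2$ and, for each of the closed arcs $\T_1,\dots,\T_m$ between consecutive $m$th roots of unity, a continuous map
\[\Lambda_j:[0,1]\times\T_j\to\B,\qquad c(\Lambda_j(t,\zeta))=v(t,\zeta),\qquad \Lambda_j(0,\zeta)=d^{[M]}.\]
Choose $\eta>0$ such that $\rho>3\eta$ on the images of all the $\Lambda_j$.

Let $Q(t,\zeta)$ be a Bernstein polynomial of the path $t\mapsto v(t,\cdot)$, of degree so large that $|Q-v|<\eta$ on $[0,1]\times\overline\dd$. It is a polynomial in $t$ with coefficients in $\A^n$, and $Q(0,\cdot)\equiv z_0$. Choose $\kappa>0$ such that
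\[|Q(s,\zeta)-Q(t,\zeta)|<\eta\qquad\text{for } t\in[0,1],\ s\in\cc,\ |s-t|\leq\kappa,\ \zeta\in\overline\dd .\]
Let $\psi$ map $\dd$ conformally onto the rectangle $(0,1+\kappa/2)\times(-\kappa/2,\kappa/2)$, with $\psi(0)=1$. It extends to a homeomorphism of the closures. After a rotation of $\dd$ we may assume $\psi(1)=0$. For $\zeta\in\T$, let $\tau(\zeta)$ be the point of $[0,1]$ nearest to $\psi(\zeta^m)$. Then $\tau$ is continuous, it vanishes at the $m$th roots of unity, and $|\psi(\zeta^m)-\tau(\zeta)|\leq\kappa$. Set
\[\widetilde v_t(\zeta)=Q\big(t\psi(\zeta^m),\zeta\big)+v(t,0)-Q(t,0).\]
Then $\widetilde v_t\in\A^n$, $\widetilde v_t(0)=v(t,0)$ and $\widetilde v_0\equiv z_0$. On $\T$ we have $|\widetilde v_t(\zeta)-v(t\tau(\zeta),\zeta)|<3\eta$. Hence
\[L_t(\zeta)=\Lambda_j\big(t\tau(\zeta),\zeta\big)+\widetilde v_t(\zeta)-v\big(t\tau(\zeta),\zeta\big),\qquad\zeta\in\T_j,\]
belongs to $\B$ and has centre $\widetilde v_t(\zeta)$. At a common endpoint of two arcs, both formulas give $d^{[M]}+\widetilde v_t(\zeta)-z_0$. So $L$ is continuous on $[0,1]\times\T$, and $L_0\equiv d^{[M]}$.

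Lemma~\ref{lem:RH} gives a path $e_t$ in $\B$ with $c(e_t)=v(t,0)$ and with $e_0$ centre-homotopic to $d^{[MN]}$. This path lies in $\B_0$. By Lemma~\ref{lem:Y}, $t\mapsto[e_t]$ is a lift starting at $y_0$.
\end{proof}

We recall Oka's theorem~\cite{Oka}, in the form of~\cite[Theorem 1.1]{No}. Let $\varpi:X\to\cc^n$ be a local homeomorphism, with $X$ connected and Hausdorff. Let $\delta(y)$ be the supremum of the $r$ such that $\varpi$ has a continuous section through $y$ on the polydisc $\{|z-\varpi(y)|<r\}$. Either $\delta\equiv\infty$ and $X$ is a copy of $\cc^n$, or $\delta$ is finite and continuous. \emph{If $-\log\delta$ is plurisubharmonic, then $X$ is Stein.} In particular, holomorphic functions then separate the points of $X$.

\begin{theorem}\label{thm:discs}
Every connected component of $Y$ is Stein, and composition with $p\mapsto[p]$ is a bijection $\hol(Y)\to\hol(W)$. Two points $p,q\in W$ are disc-hinged if, and only if, $g(p)=g(q)$ for all $g\in\hol(W)$.
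\end{theorem}

\begin{proof}
Let $X$ be a component of $Y$ on which $\delta$ is finite. Let $\lambda:\overline\dd\to X$ be continuous and holomorphic in $\dd$. Let $P$ be a polynomial with $|e^P|<\delta\circ\lambda$ on $\T$. For $a\in\cc^n$ with $|a|\leq1$, set
\[v(t,\zeta)=\begin{cases}\varpi(\lambda(2t\zeta))&\text{if }0\leq t\leq1/2,\\ \varpi(\lambda(\zeta))+(2t-1)e^{P(\zeta)}a&\text{if }1/2\leq t\leq1.\end{cases}\]
For each $\xi\in\T$, the path $v(\cdot,\xi)$ lifts from $\lambda(0)$. By Lemma~\ref{lem:comb}, the segment from $\varpi(\lambda(0))$ to $\varpi(\lambda(0))+e^{P(0)}a$ lifts from $\lambda(0)$.

The local homeomorphism $\varpi$ is injective on each compact lifted segment, hence on a neighbourhood of it. So these lifts depend continuously on $a$ and form a section over the polydisc of radius $|e^{P(0)}|$. Thus $-\log\delta(\lambda(0))\leq-\re P(0)$. On $\T$, the continuous function $-\log\delta\circ\lambda$ can be uniformly approximated from above by functions $-\re P$. The sub-mean value inequality follows. So $-\log\delta$ is plurisubharmonic and $X$ is Stein.

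Near a point $p\in W$ we have $[(z,J)]=s_p(z)$. So holomorphic functions on $Y$ pull back to $\hol(W)$, and the image of $W$ is open in $Y$. This image meets every component of $Y$, so the pull-back is injective. By Lemma~\ref{lem:mean}, each $g\in\hol(W)$ is the pull-back of the holomorphic function $[d]\mapsto\widehat g(d)$.

Finally, $p,q$ are disc-hinged exactly when $[p]=[q]$, and $\hol(Y)$ separates the points of $Y$.
\end{proof}

\subsection{Global extension and representation}

\begin{theorem}[Global extension and representation]\label{thm:global}
For an open set $\OO\subseteq\hh^n$, the following are equivalent.
\begin{enumerate}
\item $\OO$ is speared and disc-hinged.
\item Every slice regular function on $\OO$ extends to an element of $\sr(\widetilde\OO)$.
\item For every slice regular $f:\OO\to\hh$ and every $z\in D$, there are quaternions $a_A$ such that
\[f(\phi(z,L))=\sum_AL_Aa_A\qquad\text{whenever }(z,L)\in W.\]
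\end{enumerate}
In this case the extension is unique, and $a_A=F^{J,K}_A(z)$ for every frame whose vertices $L$ all satisfy $(z,L)\in W$.
\end{theorem}

\begin{proof}
$1\Rightarrow2$. By Theorem~\ref{thm:local}, $f=\I(F)$ for a stem family $F$. Let $G$ correspond to $F$ as in Lemma~\ref{lem:complex}. By Theorem~\ref{thm:discs}, the four complex components of $G$ depend on $z$ only. By~\eqref{eq:inverse}, so does $F$. Hence $F$ defines a stem family on $D\times\s^n$, and this induces the extension.

$2\Rightarrow3$ is clear.

$3\Rightarrow1$. Suppose a slice component $C$ misses the $h$th wall, and let $\phi(z,J)\in C$. A small change of $J_h$ moves this point into $\OO\setminus C$. So the characteristic function of $C$, which is slice regular, is discontinuous in $J$ and violates 3. Thus $\OO$ is speared.

Next let $g\in\hol(W)$. Set $g^*(p)=\overline{g(p^*)}$, $g_1=(g+g^*)/2$ and $g_2=(g-g^*)/(2\ui)$. Each $g_j$ lies in $\hol(W)$ and satisfies $g_j(p^*)=\overline{g_j(p)}$, so it corresponds to a stem family $F$. Apply 3 to $\I(F)$. Given $(z,J)\in W$, Lemma~\ref{lem:frame} applied to a frame close to $J$ gives $F_A(z,J)=a_A$. Hence $g=g_1+\ui g_2$ depends on $z$ only. By Theorem~\ref{thm:discs}, $\OO$ is disc-hinged.

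The last assertions follow from Lemma~\ref{lem:frame}, since every fibre of $W\to D$ is open in $\s^n$ and so contains the vertices of a frame.
\end{proof}

If $\OO$ is a domain meeting every wall, then so is $\widetilde\OO$. By Remark~\ref{rmk:symmetric}, condition 2 then says that every slice regular function on $\OO$ has a slice regular extension to $\widetilde\OO$.

Theorem~\ref{thm:discs} also describes what remains true when a speared set is not disc-hinged. The function $G$ attached to a slice regular function always extends holomorphically to $Y$. The only obstruction to global extension is that the image of $W$ in $Y$ may have several sheets over $D$.

\section{Study of disc-hinged sets}\label{sec:study}

\subsection{Comparison with hinged domains}

The construction in~\cite[\S5.1]{GS} has the following direct analogue in $\hh^n$.

\begin{definition}
Let $\sim$ be the smallest equivalence relation on $W$ with the following property.
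\begin{itemize}
\item[(P)] If $p_t,q_t$ are paths in $W$ with $\pi(p_t)=\pi(q_t)$ for all $t\in[0,1]$, and if $p_0\sim q_0$, then $p_1\sim q_1$.
\end{itemize}
We call $\OO$ \emph{path-hinged} if $p\sim q$ whenever $\pi(p)=\pi(q)$.
\end{definition}

Taking $p_t$ constant shows that points in one connected component of a fibre of $\pi|_W$ are equivalent. In particular, all points over a real $z\in D\cap\rr^n$ are equivalent.

\begin{proposition}
Every path-hinged set is disc-hinged. Every hinged domain of $\hh$, in the sense of~\cite[Definition 5.10]{GS}, is speared and path-hinged.
\end{proposition}

\begin{proof}
The relation $[p]=[q]$ has property (P), by uniqueness of lifts to $Y$. So it contains $\sim$.

Now let $\OO\subseteq\hh$ be hinged, hence speared by definition. We claim that $(z,J)\sim(z,K)$ whenever $\beta\geq0$ and a chain in the sense of~\cite[Definition 5.5]{GS} connects $\phi(z,J)$ and $\phi(z,K)$. We use induction on the length of the chain.

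A chain of length $1$ is a simple step. Either its ends lie in one component of a fibre, or there is a path $\gamma$ from a real point to $z$ with $(\gamma(t),J),(\gamma(t),K)\in W$ for all $t$. In both cases the claim follows from (P).

By~\cite[Lemma 5.7]{GS}, a longer chain either splits into two shorter chains or is a double step enclosing a shorter chain. In the first case we use transitivity. In the second, there is a path $\gamma$ ending at $z$, with $(\gamma(t),J),(\gamma(t),K)\in W$, such that the shorter chain connects $\phi(\gamma(0),J)$ and $\phi(\gamma(0),K)$. So (P) applies again.

The case $\beta<0$ follows because $\sim$ is $\Gamma$-invariant.
\end{proof}

\begin{example}
A domain $\OO\subseteq\hh^n$ that is starlike with respect to a point $a\in\rr^n$ is speared and path-hinged. Indeed, the segment from $a$ to a point of $\OO$ lies in a slice, and (P) applies to the paths $(a+t(z-a),J)$ and $(a+t(z-a),K)$.
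\end{example}

\subsection{Paths do not suffice in several variables}

\begin{proposition}\label{prop:hartogs}
If $n\geq2$, every domain $\OO\subseteq\hh^n$ with bounded complement is disc-hinged.
\end{proposition}

\begin{proof}
The $\Gamma$-orbits of the components of $W$ project onto disjoint open sets covering $\OO$. So there is only one orbit. For large $R$, the set $W$ contains the connected $\Gamma$-invariant set $\{|z|>R\}\times\s^n$. Hence $W$ is connected.

On that set, any $g\in\hol(W)$ is a function of $z$ alone. By Hartogs' extension theorem it agrees there with an entire function $g_0$. By the identity principle, $g=g_0\circ\pi$ on $W$. Now apply Theorem~\ref{thm:discs}.
\end{proof}

\begin{example}\label{ex:fingers}
Let $z^0=(\ui/2,\dots,\ui/2)$. Let $T_1$ and $T_2$ be the open $1/10$-neighbourhoods in $\cc^n$ of the rays issuing from $z^0$ in the directions $(1,0,\dots,0)$ and $(\ui,0,\dots,0)$. They are convex subsets of $\{\beta_h>0\text{ for all }h\}$, and $T_1\cap T_2\subseteq\{|z-z^0|<1/5\}$. Let $U_1,U_2\subset\s^n$ be products of open caps, with disjoint closures. Set
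\[W=\big(\{|z|>1\}\times\s^n\big)\cup\bigcup_{\eps\in\Gamma}\eps\big((T_1\times U_1)\cup(T_2\times U_2)\big),\qquad\OO_n=\phi(W).\]
Then $W=\phi^{-1}(\OO_n)$. Every point of $\OO_n$ can be joined, within a slice, to the symmetric domain $\phi(\{|z|>1\}\times\s^n)$. By Remark~\ref{rmk:symmetric}, $\OO_n$ is a speared domain.

\emph{The domain $\OO_n$ is not path-hinged.} Let $\Xi$ be the set of pairs $(p,q)$ with $\pi(p)=\pi(q)$ having one entry in $T_1\times U_1$ and the other in $T_2\times U_2$. It is open in the space of pairs of points of $W$ with equal projections. It is also closed there. Indeed, a limit pair lies over $\{|z-z^0|\leq1/5\}$, where $W$ reduces to $(T_1\times U_1)\cup(T_2\times U_2)$, and $U_1,U_2$ have disjoint closures. The fibre of $W$ over a point of $T_1\cap T_2$ is $U_1\cup U_2$. So ``$\pi(p)=\pi(q)$ and $(p,q)\notin\Xi$'' is an equivalence relation with property (P). It contains $\sim$, and it does not relate $(z^0,J)$ to $(z^0,K)$ for $J\in U_1$, $K\in U_2$.

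\emph{For $n\geq2$, the domain $\OO_n$ is nevertheless disc-hinged}, by Proposition~\ref{prop:hartogs}. So the Global Extension Theorem holds on it.
\end{example}

We conclude by checking that the disc condition is a true restriction in every dimension. As in~\cite{DR}, we use the monodromy of a logarithm.

\begin{example}
Consider $\OO_1$ from Example~\ref{ex:fingers}, and let $a=(1+3\ui)/4$. The function $\log(1-a/z)$ has a holomorphic branch on $\{|z|>1\}$. Each of the four convex sets $T_1,T_2,\overline{T_1},\overline{T_2}$ (the bar denoting conjugation) avoids $0$ and $a$, and meets $\{|z|>1\}$ in a connected set. Continuing the branch along them defines $g\in\hol(W)$.

Consider the loop that leaves $z^0$ along $T_1$, crosses the first quadrant in $\{|z|>1\}$ and returns along $T_2$. It winds once around $a$ and does not wind around $0$. So $g(z^0,J)\neq g(z^0,K)$ for $J\in U_1$ and $K\in U_2$. Regard $g$ as a function of the first variable. Theorem~\ref{thm:discs} then shows that, for every $n\geq1$, the speared domain $\OO_1\times\hh^{n-1}$ is not disc-hinged.
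\end{example}

\end{document}
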